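\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Mpl}[1]{\mathbb{M}^{\rm planar}_{#1}}
\DeclareMathOperator\conv{conv}
\DeclareMathOperator\dv{div}

\title{\bf Moduli of Nodal Tropical Plane Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} \noindent
We determine, for all $g$ and $\delta$, the dimension of the space of metric graphs of genus $g$
that are skeletons of tropical plane curves with at most $\delta$ nodes. The case $\delta=0$ is due to
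Brodsky, Joswig, Morrison and Sturmfels. The answer is an explicit maximum over a family of hexagons.
Up to a bounded error, it equals $2g+4\delta/g$ until $\delta=g^2/8$, and then $g+3\sqrt{2\delta}$
until it reaches $3g-3$. A general metric graph requires at least $2g^2/9-O(g)$ nodes.
\end{abstract}

\section{Introduction}

A tropical plane curve is \emph{nodal} if all its edges have weight one and every cell in the dual
subdivision of its Newton polygon is a unimodular triangle or a parallelogram. A parallelogram is dual
to a crossing of two edges. Such a crossing is a \emph{node}, and it is counted with multiplicity equal
to the area of the parallelogram. Separating the two branches at each node gives a trivalent graph,
metrized by lattice length. We assume that this graph is connected, with first Betti number $g\geq 2$.
It then retracts onto a trivalent metric graph with $3g-3$ edges, the \emph{skeleton} of the curve.

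Cartwright, Dudzik, Manjunath and Yao \cite{CDMY} proved that every trivalent metric graph is such a
skeleton. They call the least possible number of nodes its \emph{tropical crossing number}. Inside the
moduli space $\M_g$ of metric graphs of genus $g$, let $\Mpl{g,\delta}$ be the closure of the set of
graphs with tropical crossing number at most $\delta$. This gives a filtration
\[
\Mpl{g,0}\,\subseteq\,\Mpl{g,1}\,\subseteq\,\Mpl{g,2}\,\subseteq\,\cdots\,\subseteq\,\M_g .
\]
Its first term was introduced by Brodsky, Joswig, Morrison and Sturmfels. By
\cite[Theorem~1.1]{BJMS}, that term has dimension $3g-3$ for $g\leq 3$, dimension $16$ for $g=7$,
and dimension $2g+1$ otherwise. In this paper we find the dimension of every term.

We write $i(P)$ and $b(P)$ for the numbers of interior and boundary lattice points of a lattice
polygon $P$. For integers $k,l,m$ with $2\leq m\leq k-2$ and $k\leq l$, consider the hexagon
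\[
H(k,l,m)\,=\,\{(x,y)\in\R^2 \,:\, 0\leq x\leq k,\ \ 0\leq y\leq l,\ \ m\leq x+y\leq k+l-2\}.
\]
The notation $H(k,l,m)$ will always imply these restrictions on $k,l,m$. The hexagon has
\begin{equation}\label{eq:ib}
i\,=\,(k-1)(l-1)-\binom{m}{2}-1 \qquad\text{and}\qquad b\,=\,2k+2l-m-2\,\geq\,3k .
\end{equation}

\begin{theorem}\label{thm:main}
Let $g\geq 4$ and $\delta\geq 0$, with $(g,\delta)\neq(5,1)$. Then $\dim(\Mpl{g,\delta})$ is the
largest among $2g+1$ and the numbers
\begin{equation}\label{eq:main}
\min\{\,3g-3,\ \ 2g+2k-5,\ \ g+b(H)-3\,\},
\end{equation}
where $H=H(k,l,m)$ runs over the hexagons with $i(H)\leq g+\delta$.
In the remaining case, $\dim(\Mpl{5,1})=12$.
\end{theorem}

The formula explains the exceptional role of genus $7$. For odd $g\geq 7$, the dimension first exceeds
$2g+1$ at $\delta=(g-7)/2$, and this number vanishes for $g=7$. At the other end of the filtration,
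write $g=3a+j\geq 12$ with $j\in\{0,1,2\}$. Then $\Mpl{g,\delta}$ has full dimension in $\M_g$
precisely when $\delta\geq 2(a-1)(a+j)-3$.

Earlier refinements of \cite[Theorem 1.1]{BJMS} concern smooth curves. Coles et al.~\cite{CDJMS}
computed the dimension for a fixed Newton polygon, Echavarria et al.~\cite{Ech} listed the values that
occur, and Leitz et al.~\cite{LMNW} studied the loci of fixed gonality. For nodal curves, the closest
work is \cite{CDMY}. It shows that $O(g^2)$ nodes always suffice, and that a graph of divisorial
gonality $d>2$ needs at least $\frac38(d-2)^2-g+\frac12$ nodes. Since $d\leq (g+3)/2$, that lower
bound stays below $3g^2/32$. Ours grows like $2g^2/9$. It holds for general edge lengths on every
trivalent graph, and it is attained on an open subset of $\M_g$. Crossing numbers of graphs without a
metric are treated by Cape and Morrison \cite{CM}. They admit only nodes of multiplicity one.
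Our constructions use no others, so Theorem~\ref{thm:main} holds under their convention too.

The three terms in (\ref{eq:main}) have classical meanings. They count the moduli of all curves, of
$k$-gonal curves, and of genus $g$ curves with Newton polygon $H$ modulo the torus. Algebraic
antecedents are the theorem of Castryck and Voight \cite{CV} on nondegenerate curves, which supplies the
upper bound in \cite{BJMS}, and Sernesi's count \cite{Ser} of the moduli of nodal plane curves.
Our proofs are combinatorial and use neither.

Section~\ref{sec:flows} expresses the dimension of a cone of skeletons in terms of flows.
Section~\ref{sec:toric} derives the upper bound by blowing down toric surfaces.
In Section~\ref{sec:honey} we construct curves that attain it, and we prove Theorem~\ref{thm:main}.
Section~\ref{sec:numbers} evaluates the formula in several ranges and lists some open problems.

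\section{Types and Flows}\label{sec:flows}

This section sets up the linear algebra for both bounds. Consider a finite connected trivalent graph of
genus $g\geq2$ in which unbounded edges, called \emph{ends}, are allowed. Give each oriented edge $e$ a
\emph{direction} $u_e\in\Z^2$ that changes sign with the orientation. We require that the three
outgoing directions at each vertex sum to zero and generate $\Z^2$. A \emph{realization} is a map to
$\R^2$ that sends each bounded edge $e$ to a segment with displacement $\ell_eu_e$, where $\ell_e>0$,
and each end to a ray in its direction. A \emph{type} $\tau$ is a graph with directions that has a
realization. Its \emph{Newton polygon} is the lattice polygon whose primitive boundary segments have the
directions of the ends as outer normals.

Every nodal curve has a type. The following converse spares us from tracking crossings in our
constructions. Statements of this kind go back to Mikhalkin \cite{Mik}.

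\begin{lemma}\label{lem:nodal}
A general realization of a type of genus $g$ with Newton polygon $P$ is a nodal curve with $i(P)-g$ nodes.
\end{lemma}

\begin{proof}
The line through an edge $e$ is recorded by the moment $\det(p,u_e)$, where $p$ is any point of the
edge. The outgoing moments at each vertex sum to zero. Conversely, a solution of these vertex equations
gives three concurrent lines for each vertex. Hence the realizations form a nonempty open subset of the
solution space $V$. A nontrivial linear relation among the moments that holds on $V$ is a combination of
vertex equations. Let $U$ be the set of vertices whose coefficient has one fixed nonzero value. Then the
relation involves every edge that leaves $U$, ends included.

For any linear form $\lambda\neq0$, a vertex that maximizes $\lambda$ on $U$ has an edge along which
$\lambda$ increases, and that edge leaves $U$. So the directions leaving $U$ positively span $\R^2$,
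and there are at least three such edges. Suppose there are exactly three, and that they have a common
point $z$. Their directions $u_1,u_2,u_3$ sum to zero. Let $\lambda_j$ be the form with value $2$ on
$u_j$ and $-1$ on the other two. It is maximized on $U$ at the initial vertex of the $j$th edge, so
$\lambda_j(z-p)\geq 0$ for all $p\in U$. As $\lambda_1+\lambda_2+\lambda_3=0$, all of $U$ maps to $z$.
Thus no edge joins two vertices of $U$, and $U$ is a single vertex.

Collinearity of two edges, and concurrency of three pairwise non-parallel lines, are linear relations
among their moments. A general realization satisfies such a relation only if it holds on $V$. Therefore
no two edges are collinear, and three edges with a common point are the edges of one vertex. No fourth
edge contains that point, since two vertices cannot share two edges. So the curve is nodal. The number
of nodes of a nodal curve of genus $g$ equals $i(P)-g$ by \cite[Proposition 3.2]{CDMY}.
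\end{proof}

Let $\M_\tau\subseteq\R_{\geq 0}^{3g-3}$ be the closure of the cone of skeletons of realizations of
$\tau$. Up to isomorphism, only finitely many polygons satisfy $g\leq i(P)\leq g+\delta$
\cite[Proposition 2.3]{BJMS}, and each has finitely many subdivisions. Lemma~\ref{lem:nodal} thus gives
\begin{equation}\label{eq:max}
\dim(\Mpl{g,\delta})\,=\,\max\{\,\dim(\M_\tau)\,:\,\tau \text{ has genus $g$ and } i(P)\leq g+\delta\,\}.
\end{equation}

A type consists of its \emph{core}, which is a subdivision of the skeleton, and of trees that hang from
interior points of skeleton edges. A tree may be a single end. The \emph{direction of a tree} is that of
its first edge. It equals the sum of the directions of its ends.

A \emph{flow} $F$ assigns a vector $F_e\in\R^2$ to each oriented edge, changing sign with the
orientation, so that $F$ is zero on the ends and the outgoing vectors at each vertex sum to zero. Flows
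form a space of dimension $2g$. They vanish on the trees and are constant along skeleton edges. Let
$Z(\tau)$ be the space of flows whose value on each skeleton edge is orthogonal to the directions of all
trees hanging from that edge. The \emph{rank} of $\tau$ is $r=2g-\dim Z(\tau)$. For smooth curves, the
next formula corresponds to \cite[Theorem 1.2]{CDJMS}.

\begin{lemma}\label{lem:rank}
We have $\,\dim(\M_\tau)=3g-3-\dim Z(\tau)=g-3+r$.
\end{lemma}

\begin{proof}
Positive lengths $\ell$ give a realization if and only if all cycles close up. This says that
$\omega_F(\ell)=\sum_e\ell_e\langle F_e,u_e\rangle$ vanishes for all flows $F$. A positive solution
exists, so the $\omega_F$ are all the linear forms that vanish on realizations. The form $\omega_F$
depends only on the skeleton lengths if and only if $\langle F_e,u_e\rangle$ is constant along each
skeleton edge. When the core passes a tree of direction $w$, its own direction changes by $-w$. So this
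condition means $F\in Z(\tau)$.

It remains to see that $\omega_F\neq0$ for $F\neq 0$. Take a vertex that maximizes a general linear form
on the support of $F$. One of its edges carries no flow, so the other two carry opposite nonzero
vectors. These cannot be orthogonal to the directions of both edges.
\end{proof}

The \emph{lattice width} of $P$ is the least $k$ such that $P$ is isomorphic to a polygon in the strip
$0\leq y\leq k$. A \emph{root} of an end direction $u$ is a vector $\lambda\in\Z^2$ with
$\langle\lambda,u\rangle=1$ and $\langle\lambda,u'\rangle\leq0$ for all other end directions $u'$. Let
$c_u$ be the minimum of $2$ and the number of roots of $u$. Part (a) below is a planar version of the
bound $2g+2k-5$ of Cools and Draisma \cite{CD}. In part (b), roots play the role of the column vectors
in \cite{CV,CDJMS}.

\begin{lemma}\label{lem:bounds}
Let $\tau$ be a type of genus $g$ and rank $r$ whose Newton polygon $P$ has lattice width $k$. Then
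{\rm (a)} $r\leq g+2k-2$, and {\rm (b)} $r\leq b(P)-\sum_u c_u$.
\end{lemma}

\begin{proof}
For each $\lambda\in\Z^2\setminus\{0\}$, choose a component of the locus where $\lambda$ is maximal on
the core, and call it the \emph{summit} of $\lambda$. Adjacent edges are never parallel, so the summit
is a vertex or an edge. Each of its vertices has an edge along which $\lambda$ increases, and hence
carries a tree whose direction $w$ satisfies $\langle\lambda,w\rangle\geq1$. If the summit is a vertex,
then $\lambda$ decreases along both core edges, so $\langle\lambda,w\rangle\geq 2$. In either case the
summit lies inside one skeleton edge, and its trees satisfy $\sum\langle\lambda,w\rangle\geq2$.

(a) The width of $P$ gives a vector $\lambda$ with $\sum|\langle\lambda,u\rangle|=2k$, summed over all
ends. Thus $\sum|\langle\lambda,w\rangle|\leq 2k$, summed over all trees. The summits of $\lambda$ and
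$-\lambda$ contribute at least $4$, so at most $2k-2$ skeleton edges carry a tree with
$\langle\lambda,w\rangle\neq0$. If a real-valued flow $f$ vanishes on these edges, then
$f\lambda\in Z(\tau)$. Hence $\dim Z(\tau)\geq g-2k+2$.

(b) Let $b_u$ be the number of ends of direction $u$, and $N_u$ the number of skeleton edges from which
they hang. A flow that is orthogonal to $u$ on these $N_u$ edges, for every $u$, lies in $Z(\tau)$. So
$r\leq\sum_u N_u$, and we must show $N_u\leq b_u-c_u$. If $\lambda$ is a root of $u$, then the trees on
its summit contain at least two ends of direction $u$. This gives $N_u\leq b_u-1$.

Suppose that $u$ has two roots $\lambda,\lambda'$ and that $N_u=b_u-1$. Then both summits carry exactly
two ends of direction $u$, and these are the same two. Each tree on either summit contains one of them,
so the summits have the same trees. The inequality $\sum\langle\lambda,w\rangle\geq2$ forces any further
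end in these trees to be orthogonal to $\lambda$, and likewise to $\lambda'$. Distinct roots of $u$ are
linearly independent, so there is no further end. Two parallel ends cannot meet at a vertex, so there are
two trees. The common summit is then an edge orthogonal to both $\lambda$ and $\lambda'$, which is
impossible.
\end{proof}

\section{Toric Surfaces}\label{sec:toric}

We now compare an arbitrary Newton polygon with our hexagons. By (\ref{eq:ib}), these satisfy
\begin{equation}\label{eq:hex}
2\,i(H)\,=\,(k-1)\bigl(b(H)-2k-2\bigr)\,+\,2(k-2)\,+\,m(k-m).
\end{equation}
A similar expression for other polygons comes from blowing down to a Hirzebruch surface, with all
multiplicities at most $k/2$. This is the toric form of a classical device for curves on ruled surfaces;
see \cite{Har}.

\begin{lemma}\label{lem:model}
Let $\tau$ be a type of rank $r$ whose Newton polygon $P$ has lattice width $k\geq4$. Then one of the
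following holds.
\begin{itemize}
\item[\rm (a)] There is an integer $d$ with $i(P)=\binom{d-1}{2}$ and $r\leq 3d-6$.
\item[\rm (b)] There are integers $n$ and $m_1,\ldots,m_h$, with $h\geq 2$ and
$2\leq m_j\leq\sigma:=\frac12\min\{k,n-k\}$, such that $M=\sum m_j$, $\,E=\sum m_j(k-m_j)$ and
$\beta=n+2k-M$ satisfy
\begin{equation}\label{eq:model}
r\,\leq\,\beta\qquad\text{and}\qquad 2\,i(P)\,\geq\,(k-1)(\beta-2k-2)+E.
\end{equation}
Moreover, if $n\not\equiv k \pmod 2$, then $n$ is even and $n\geq 2k$.
\end{itemize}
\end{lemma}

\begin{proof}
Place $P$ in the strip $0\leq y\leq k$. Choose a smooth complete fan that refines the normal fan of $P$
and contains $\pm(0,1)$. Each primitive ray generator $u$ has a \emph{length} $b_u\geq0$, the lattice
length of its face of $P$. It also has a self-intersection number $a_u$, defined by $u^-+u^+=-a_uu$,
where $u^\pm$ are its neighbors. If $a_u\geq0$, then $a_u+1$ integer forms take the value $1$ on $u$ and
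are nonpositive on $u^\pm$. They are nonpositive on all other rays, so $u$ is an end direction with at
least $a_u+1$ roots.

A ray with $a_u=-1$ can be deleted. If its length is $m$, this glues the $m$th dilate of a unimodular
triangle to $P$. The lengths of both neighbors and $b(P)$ each grow by $m$, and $i(P)$ grows by
$\binom m2$.

Suppose that one of the half-planes $x>0$, $x<0$ contains more than one ray. Write $\nu_u$ for the
absolute value of the first coordinate of $u$. The rays in that half-plane satisfy
$\nu_{u^-}+\nu_{u^+}=-a_u\nu_u$, and the two outermost have $\nu_u=1$. Hence $a_u\leq-1$ and
$\sum\nu_u(a_u+2)=2$. So the rays with $a_u=-1$ have $\sum\nu_u\geq2$. Since $\sum\nu_ub_u=k$ over the
whole half-plane, one of them has length at most $k/2$.

We repeatedly delete a shortest ray with $a_u=-1$ and $u\neq\pm(0,1)$, until four rays remain. A new
candidate is always a neighbor of the ray just deleted, so the deleted lengths weakly increase. A
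deletion of length $0$ does not change $P$. A deletion of length $1$ amounts to splitting the end of
direction $u$ into two ends of directions $u^-$ and $u^+$. This changes none of $r$, $k$ and $i(P)$. We
may thus assume that the deleted lengths are $2\leq m_1\leq\cdots\leq m_h\leq k/2$, with $h\geq0$.

The final fan has self-intersection numbers $0,e,0,-e$ for some $e\geq0$. The final polygon is a
trapezoid of height $k$ with parallel sides of lengths $s\geq0$ and $s+ek$. With $n=2s+ek$,
\[
b(P)=n+2k-\sum m_j\qquad\text{and}\qquad 2\,i(P)=(k-1)(n-2)-\sum m_j(m_j-1).
\]
If $e\neq1$ then $n\geq2k$; for $e=0$ this holds because $P$ has lattice width $k$. If $e=1$, then the
trapezoid is the standard triangle of size $k+s$ with a corner of size $s$ removed. The last deletion
fills a corner of the trapezoid. If that corner is on the side of length $s$, then $m_h\leq s$.
Otherwise $P$ has lattice width at most $k+s-m_h$, and again $m_h\leq s$. So $m_j\leq\sigma$ in all
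cases. The parity statement in (b) also follows.

Suppose $e=1$ and $s\leq1$. Then $h=0$. After splitting an end if $s=1$, the Newton polygon is the
standard triangle of size $d=k+s$. Each of its three directions has two roots, so
Lemma~\ref{lem:bounds}(b) gives (a).

In all other cases $\sigma\geq2$. If $h=0$, then the numbers $0,e,0,-e$ give $\sum c_u\geq4$. If $h=1$,
then one half-plane contains a single ray, with $a_u=0$, and the self-intersection numbers of $\pm(0,1)$
add up to $-1$. So $\sum c_u\geq2$. Thus $r\leq b(P)-\max\{0,4-2h\}$ for every $h$. If $h<2$, we append
$2-h$ entries $2$ to the list of the $m_j$. Now $r\leq\beta$, and
$2\,i(P)\geq(k-1)(n-2)-\sum m_j(m_j-1)$. This is (\ref{eq:model}).
\end{proof}

\begin{proposition}\label{prop:upper}
Let $\tau$ be a type of genus $g$ and rank $r\geq g+5$, with Newton polygon $P$. Unless $g=5$ and
$i(P)=6$, there is a hexagon $H=H(k',l,m)$ with
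\[
i(H)\leq i(P),\qquad r\leq b(H),\qquad r\leq g+2k'-2 .
\]
\end{proposition}

\begin{proof}
Since $r\leq2g$, we have $g\geq5$ and $r\geq10$. By Lemma~\ref{lem:bounds}(a), the lattice width $k$ of
$P$ is at least $4$, and the third inequality holds if $k'=k$. It also holds if
$2k'-2\geq\lfloor r/2\rfloor$, because $r-g\leq\lfloor r/2\rfloor$.

In case (a) of Lemma~\ref{lem:model} we have $d\geq6$. The hexagon $H(d-2,d-2,d-4)$ has
$i(H)=i(P)-3$ and $b(H)=3d-6$, and $2k'-2=2d-6\geq r/2$. We now assume case (b).

\smallskip\noindent
{\bf Case 1: $\beta\geq3k$.} Let $\mu$ be the least integer with $\mu\geq4$ and $\mu\equiv M\pmod 2$,
subject also to $\mu\geq4k-\beta$ when $n\not\equiv k \pmod 2$. The number $M$ meets these conditions,
so $\mu\leq M$. We have $\mu\in\{4,5,4k-\beta\}$. If $M$ is odd, then some $m_j\geq3$ and $k\geq6$.
Hence $\mu\leq k$.

Choose real numbers $0\leq x_j\leq m_j$ with $x_1,x_2\geq2$ and $\sum x_j=\mu$. The function $x(k-x)$
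increases on $[0,k/2]$, and $\sum x_j^2\leq x_1^2+(\mu-x_1)^2\leq4+(\mu-2)^2$. Therefore
\begin{equation}\label{eq:E}
E\,\geq\,k\mu-\sum x_j^2\,\geq\,2(k-2)+(\mu-2)(k-\mu+2).
\end{equation}
If $n\equiv k \pmod 2$, then $\mu\leq 5$, and we set $m=k-\mu+2$ and $2l=\beta-k-\mu+4$. Otherwise we set
$m=\mu-2$ and $2l=\beta-2k+\mu$. In both cases $l$ is an integer, $l\geq k$, and $2\leq m\leq k-2$. The
hexagon $H=H(k,l,m)$ has $b(H)=\beta$. By (\ref{eq:hex}), (\ref{eq:model}) and (\ref{eq:E}), it has
$i(H)\leq i(P)$.

\smallskip\noindent
{\bf Case 2: $\beta<3k$.} From $n\geq k+2\sigma$ we get
$E\geq(k-\sigma)M\geq(k-\sigma)(2\sigma+3k-\beta)$. The right side is concave in $\sigma\in[2,k/2]$.
Inserting its values at the two endpoints into (\ref{eq:model}) gives
\[
2\,i(P)\,\geq\,\min\bigl\{\,k^2-2k-6+\beta,\ \ (k/2-1)\beta+2\,\bigr\}.
\]
Let $t=\lceil\beta/3\rceil$, so $4\leq t\leq k$. Both expressions increase with $k$, so we may replace
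$k$ by $t$.

If $\beta\geq3t-1$, then they are at least $t^2+t-7$ and $t^2+t-7+\frac12(t-4)(t-5)$. By parity,
$2\,i(P)\geq t^2+t-6$. The hexagon $H(t,t,t-2)$ has $2\,i(H)=t^2+t-6$ and $b(H)=3t$, and
$2t-2\geq3t/2\geq r/2$.

If $\beta=3t-2$, then the two expressions are $t^2+t-8$ and $t^2+t-8+\frac12(t-4)(t-6)$. By
integrality, $2\,i(P)\geq t^2+t-8$. For $t\geq5$ we take $H(t-1,t,t-3)$. It has $2\,i(H)=t^2+t-10$ and
$b(H)=3t-1$, and $2t-4\geq\lfloor\beta/2\rfloor$. For $t=4$ we have $r=10$, $g=5$ and $i(P)\geq6$.
If $i(P)\geq7$, we take $H(4,4,2)$.
\end{proof}

\section{Honeycombs with Nodes}\label{sec:honey}

This section supplies the curves for the lower bound. The three outgoing values of a flow $F$ at a
vertex $v$ can be written as $F_1=G_2-G_3$, $F_2=G_3-G_1$ and $F_3=G_1-G_2$. If $w_1,w_2,w_3$ are the
corresponding directions, we define the \emph{divergence}
\begin{equation}\label{eq:div}
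\dv_vF\,=\,\langle G_1,w_1\rangle+\langle G_2,w_2\rangle+\langle G_3,w_3\rangle .
\end{equation}
Up to sign, it is independent of all choices. If $F_3=0$ then $\dv_vF=\langle F_2,w_3\rangle$. Hence
$Z(\tau)$ is contained in the space $Z'(\tau)$ of flows with zero divergence at every vertex that is
incident to an end.

A \emph{honeycomb type} uses only the directions $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,1)$. A vertex is
\emph{upper} if its outgoing directions are $(1,0),(0,1),(-1,-1)$. Each bounded edge has one upper
endpoint. We call a honeycomb type \emph{good} if every nonzero $F\in Z'(\tau)$ has nonzero divergence
at some upper vertex. Let $T=\conv\{(0,0),(1,0),(0,1)\}$. Our inductive step is a tropical counterpart
of attaching a rational curve and smoothing, as in \cite{Ser}.

\begin{lemma}\label{lem:step}
Let $\tau$ be a good type of genus $g$ with Newton polygon $P$. There is a good type $\tau^+$ of genus
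$g+1$ with Newton polygon $P+T$ and $\dim Z'(\tau^+)\leq\max\{0,\dim Z'(\tau)-1\}$.
\end{lemma}

\begin{proof}
Pick an upper vertex $v$. If $Z'(\tau)\neq0$, pick it so that $\dv_v$ does not vanish on $Z'(\tau)$.
Realize $\tau$ with $v$ at the origin, and let $\epsilon>0$ be small. Replace $v$ by the hexagon with
vertices $\pm\epsilon w_j$, in which $\epsilon w_j$ is joined to $-\epsilon w_{j'}$ for $j\neq j'$. The
old edge of direction $w_j$ now starts at $\epsilon w_j$, and a new end of direction $-w_j$ starts at
$-\epsilon w_j$. This realizes a honeycomb type $\tau^+$ of genus $g+1$. The new ends are the outer
normals of $T$, so the Newton polygon is $P+T$.

Let $F^+\in Z'(\tau^+)$, and let $F$ be its restriction to the old edges. This is a flow on $\tau$.
Let $G_j$ be the value of $F^+$ on the path from $\epsilon w_{j+1}$ through $-\epsilon w_j$ to
$\epsilon w_{j+2}$, with indices modulo $3$. These vectors can be used in (\ref{eq:div}). The new ends
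impose $\langle G_j,w_j\rangle=0$, so $\dv_vF=0$. If $F=0$, then $G_1=G_2=G_3$ is orthogonal to all
$w_j$, and $F^+=0$. Thus $Z'(\tau^+)$ embeds in $\{F\in Z'(\tau):\dv_vF=0\}$, and the embedding
preserves the divergence at all other vertices of $\tau$. Both claims follow.
\end{proof}

The induction starts from nodal variants of the honeycomb curves in \cite[\S 4]{BJMS}. Triangulate the
plane by the lattice translates of $T$ and $-T$. Let $D$ be a closed disk, not necessarily convex, that
is a union of these triangles. Let $Q$ be its set of interior lattice points, and fix $A\subseteq Q$ with
$\#A\geq2$. For $q\in Q$, both triangles of the square $\square_q=q+[-1,0]\times[0,1]$ contain $q$, so
$\square_q\subset D$. We erase the diagonal of $\square_q$ for each $q\in Q\setminus A$.

Any subdivision of a rectangle into unit squares, some of them cut by a diagonal, is regular. Indeed, one
can prescribe the sign of the mixed second difference of a height function on each square, and then add a
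large multiple of $x^2+y^2$. We apply this to a rectangle containing $D$. We keep the part of the dual
curve that corresponds to $D$, prolong the edges dual to $\partial D$ to rays, and separate the branches
at the nodes. Call the result $\tau(D,A)$.

Flows on $\tau(D,A)$ correspond to functions $F:\Z^2\to\R^2$ that vanish outside $Q$ and are affine on
each uncut square. The flow on an edge is the difference of the values at the endpoints of the dual
edge. The condition for $\square_q$ expresses $F(q)$ through values at points with larger $y-x$. So the
values on $A$ are free coordinates, and the first Betti number is $\#A$. Separating the branches raises
the Euler characteristic from $1-\#Q$ to $1-\#A$. Hence $\tau(D,A)$ is connected. It is a honeycomb type
of genus $\#A$, and its Newton polygon has the same oriented boundary segments as $D$.

The upper vertices are dual to the cells that are translates of $-T$. The divergence at a triangle
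$q_1q_2q_3$ is $\sum\langle F(q_j),w_j\rangle$, where $w_j$ is the outer normal of the side opposite
$q_j$. The \emph{apex} of a primitive boundary segment of $D$ is the third vertex of its triangle in
$D$. We use two facts.
\begin{itemize}
\item[(i)] If $q\in A$ is the apex of a segment with normal $w$, then $\langle F(q),w\rangle=0$ for all
$F\in Z'$. Indeed, the triangle has no vertex in $Q\setminus A$, so it is a cell.
\item[(ii)] Let $F\in Z'$ be nonzero, with zero divergence at all upper vertices, and let $q$ maximize
$y-x$ on its support. Then $F$ vanishes at the other corners of $\square_q$. So $q\in A$, and the upper
triangle of $\square_q$ gives $\langle F(q),(0,1)\rangle=0$. By (i), the point $q$ is not the apex of
any non-horizontal segment.
\end{itemize}

\begin{proposition}\label{prop:lower}
Let $H=H(k,l,m)$ and $b=b(H)$, and suppose $m\leq g\leq b-5$. There is a good type $\tau$ of genus $g$,
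with Newton polygon isomorphic to $H$, such that
\begin{equation}\label{eq:corank}
\dim Z'(\tau)\,\leq\,\max\{\,0,\ g-2k+2,\ 2g-b\,\}.
\end{equation}
\end{proposition}

\begin{proof}
We apply the map $(x,y)\mapsto(-y,x+y)$ to $H$, and we construct $\tau$ with exactly this Newton
polygon. Its sides, counterclockwise from the bottom, are the vectors
\[
m(1,0),\quad(k-m)(0,1),\quad(l-2)(-1,1),\quad2(-1,0),\quad(k-2)(0,-1),\quad(l-m)(1,-1).
\]
In this position, $H(k-1,l-1,m-1)+T=H(k,l,m)$ up to translation.

\smallskip\noindent
{\bf Case 1: $g\geq b-6$.} Take $D=H$. The hexagon $\conv(Q)$ has sides one unit shorter than those of
$H$. Its $b-6$ boundary lattice points are the apexes, and each of its six vertices is the apex of two
non-parallel segments. Let $c$ be the right endpoint of its bottom side. The point $p=c+(-1,1)$ lies in
its interior. Let $A$ consist of all apexes, together with $p$ if $g=b-5$. Fact (i) gives $b$ independent
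conditions, so $\dim Z'\leq2g-b$.

Suppose the type is not good, and take $F$ and $q$ as in (ii). We have $F(c)=0$. For any other lattice
point $o$ on the bottom side of $\conv(Q)$, the upper triangle with vertices $o$, $o+(1,0)$, $o+(1,-1)$
is a cell, because $o+(1,-1)\notin Q$. If $F(o+(1,0))=0$, then this cell gives
$\langle F(o),(1,0)\rangle=0$, and so $F(o)=0$ by (i). Thus $F$ vanishes on the bottom side. The top
side of $\conv(Q)$ has length one, so its lattice points are vertices. By (ii), only $q=p$ remains.
The upper triangle with vertices $p$, $p-(1,0)$, $p-(0,1)$ is a cell, because $p-(0,1)\in A$. The flow
vanishes at $p-(1,0)$ by the choice of $q$, and at $p-(0,1)$, which is on the bottom side. So $F(p)$ is
orthogonal to $(1,1)$ as well as to $(0,1)$, a contradiction.

\smallskip\noindent
{\bf Case 2: $g\leq b-7$ and $m=2$.} Let $\nu=\min\{2k-2,b-g\}$. Since $6\leq\nu\leq2k-2$, we can write
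$\nu=4+j+j'$ with $1\leq j,j'\leq k-3$. Using the steps $N=(0,1)$ and $L=(-1,1)$, draw
\[
\text{the path } L^{l-2-j'}(LN)^{j'}N^{k-2-j'} \text{ from } (0,0),\qquad
\text{the path } N^{k-2-j}(NL)^{j}L^{l-2-j} \text{ from } (2,0).
\]
Let $0<y<k+l-4$. Among the first $y$ steps, the left path has at most
$\min\{\lfloor y/2\rfloor,k-3\}$ steps $N$, and the right path has more than that. So the paths are at
least $3$ apart at height $y$. Together with horizontal segments of length $2$ at the bottom and top,
they bound a disk $D$. It has the same oriented boundary segments as $H$.

On the right path, the apex of a step $N$ is the left neighbor of its upper endpoint, and the apex of a
step $L$ is the left neighbor of its lower endpoint. On the left path, the apex of $L$ is the right
neighbor of its upper endpoint, and the apex of $N$ is the right neighbor of its lower endpoint. These
points lie in $Q$, and the two paths have no apex in common. Two steps share an apex exactly when they
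form one of the $j$ factors $NL$ on the right or one of the $j'$ factors $LN$ on the left. The four
horizontal segments share their apexes with the first and last steps of the two paths.

Thus there are $b-\nu\geq g$ apexes, and $\nu$ of them belong to two non-parallel segments. Let $A$
consist of $g$ apexes, including as many of those $\nu$ as possible. By (i),
$\dim Z'\leq\max\{0,g-\nu\}$, which is (\ref{eq:corank}). Every point of $A$ is the apex of a
non-horizontal segment, so the type is good by (ii).

\smallskip\noindent
{\bf Case 3: $g\leq b-7$ and $m\geq3$.} We use induction on $m$. The hexagon $H(k-1,l-1,m-1)$ has $b-3$
boundary points, and $m-1\leq g-1\leq(b-3)-5$. It therefore supports a good type of genus $g-1$ with
$\dim Z'\leq\max\{0,\,g-2k+3,\,2g-b+1\}$. Lemma~\ref{lem:step} turns this into the desired type.
\end{proof}

One more curve is needed, for the exceptional pair $(g,\delta)=(5,1)$.

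\begin{example}\label{ex:five}\rm
Slice the pentagon $\conv\{(0,0),(2,0),(4,2),(2,4),(0,2)\}$ along the horizontal and vertical lattice
lines. Cut each resulting square, except $[1,2]^2$, by its diagonal of slope $1$. As before, this
subdivision is regular, and flows are functions on the six interior points that are affine on $[1,2]^2$.
Their values at $(1,1),(2,1),(3,2),(2,3),(1,2)$ are free coordinates. So the dual curve has one node,
and its type is connected of genus $5$. Each of the five points is the apex of two non-parallel boundary
segments. Hence $Z(\tau)=0$ and $\dim(\M_\tau)=12$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Example~\ref{ex:five} settles $(g,\delta)=(5,1)$, since $\dim(\M_5)=12$. It also settles $g=5$ with
$\delta\geq2$, where $H(4,4,2)$ gives the value $12$ in (\ref{eq:main}). We exclude these cases.

For the upper bound, let $\tau$ be a type in (\ref{eq:max}). By Lemma~\ref{lem:rank},
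$\dim(\M_\tau)=g-3+r$. If $r\leq g+4$, this is at most $2g+1$. Otherwise, Proposition~\ref{prop:upper}
and $r\leq 2g$ bound it by one of the numbers (\ref{eq:main}).

For the lower bound, $\Mpl{g,\delta}$ contains $\Mpl{g,0}$, which has dimension at least $2g+1$ by
\cite[Theorem 1.1]{BJMS}. Let $H=H(k,l,m)$ satisfy $i(H)\leq g+\delta$. We may assume $g\leq b(H)-5$,
since otherwise (\ref{eq:main}) is at most $2g+1$. If $m>g$, we subtract $m-g$ from each of $k,l,m$.
The new hexagon is a Minkowski summand of the old one, so $i(H)$ does not increase. It has $k\geq g+2$
and $b(H)\geq3g+6$, so (\ref{eq:main}) equals $3g-3$ for it. Now Proposition~\ref{prop:lower} applies.
By Lemma~\ref{lem:rank}, its type satisfies
\[
\dim(\M_\tau)\,\geq\,3g-3-\max\{0,\ g-2k+2,\ 2g-b(H)\},
\]
and the right side equals (\ref{eq:main}). The theorem follows from (\ref{eq:max}).
\end{proof}

\section{Few Nodes and Many Nodes}\label{sec:numbers}

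Table~\ref{tab:small} evaluates Theorem~\ref{thm:main} for $g\leq10$. We next find the first and last
entries of its rows in closed form, and then describe the growth in between. We write
$\Phi(k,b)=(k-1)(b-2k+2)$. By (\ref{eq:hex}), each hexagon satisfies
\begin{equation}\label{eq:Phi}
2i+4\,\geq\,\Phi(k,b),\qquad\text{with equality if } m\in\{2,k-2\}.
\end{equation}

\begin{table}[h]
\caption{The least $\delta$ for which $\Mpl{g,\delta}$ has at least the given dimension}
\label{tab:small}
\centering
\begin{tabular}{lrrrrrr}
\toprule
$g$ & $2g+2$ & $2g+3$ & $2g+4$ & $2g+5$ & $2g+6$ & $2g+7$\\
\midrule
5 & 1\\
6 & 1 & 1\\
7 & 0 & 3 & 5\\
8 & 2 & 2 & 4 & 6\\
9 & 1 & 3 & 5 & 7 & 9\\
10 & 2 & 3 & 6 & 8 & 11 & 13\\
\bottomrule
\end{tabular}
\end{table}

\begin{corollary}
Let $g\geq6$. The least $\delta$ with $\dim(\Mpl{g,\delta})>2g+1$ is $(g-7)/2$ for odd $g$, and
$(g-4)/2$ for even $g\neq10$. For $g=10$ it is $2$.
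\end{corollary}

\begin{proof}
We must minimize $i$ subject to $b\geq g+5$. For $k=4$, the number $b$ takes all even values from $12$
on, and $2i=3b-22$. This gives the two formulas. In general, (\ref{eq:Phi}) implies
\[
2i-(3b-19)\,\geq\,(k-4)b-2(k-1)^2+15 .
\]
The right side is $b-17$ for $k=5$, and at least $k^2-8k+13>0$ for $k\geq6$. So hexagons with $k\geq5$
have $2i\geq3b-19\geq3g-4$, except for $H(5,5,3)$ and $H(5,5,2)$. These have $(i,b)=(12,15)$ and
$(14,16)$. Only the first improves on $k=4$, and only for $g=10$.
\end{proof}

\begin{corollary}\label{cor:general}
Let $g=3a+j\geq12$ with $j\in\{0,1,2\}$, and let $\delta_g=2(a-1)(a+j)-3$. Then
$\dim(\Mpl{g,\delta})=3g-3$ if and only if $\delta\geq\delta_g$. Hence the tropical crossing number is
at least $\delta_g$ outside a lower-dimensional subset of $\M_g$, and it equals $\delta_g$ on a nonempty
open set.
\end{corollary}

\begin{proof}
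We must minimize $i$ subject to $2k-2\geq g$ and $b\geq2g$. The hexagon $H(2a,2a+j,2a-2)$ qualifies,
since $a\geq4$. It has $b=2g$ and $i=g+\delta_g$, so $2i+4=\Phi_0:=(2a-1)(2a+2j+2)$.

Consider any other qualifying hexagon. If $k\leq2a$, then $\Phi(k,b)\geq\Phi(k,2g)\geq\Phi_0$, because
$\Phi(k,2g)$ decreases for $k\geq g/2+1$. If $k\geq2a+j$, then
$\Phi(k,b)\geq\Phi(k,3k)=(k-1)(k+2)\geq\Phi_0$. This leaves $j=2$ and $k=2a+1$, where $b\geq3k+1$. If
$b\geq3k+2$, then $\Phi(k,b)\geq\Phi_0+6$. If $b=3k+1$, then $l=k$ and $m=k-3$, and (\ref{eq:hex})
gives $2i+4=\Phi_0+2$.
\end{proof}

\begin{corollary}
With an error that is bounded independently of $g$ and $\delta$,
\[
\dim(\Mpl{g,\delta})\ =\ O(1)\,+\,
\begin{cases}
\ 2g+4\delta/g & \text{if }\ \delta\leq g^2/8,\\
\ g+3\sqrt{2\delta} & \text{if }\ g^2/8\leq\delta\leq2g^2/9,\\
\ 3g & \text{if }\ \delta\geq2g^2/9.
\end{cases}
\]
\end{corollary}

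\begin{proof}
The piecewise function is $\Psi(\delta)=\min\{3g,\max\{2g+4\delta/g,\,g+3\sqrt{2\delta}\}\}$. Its slope
is at most $6/g$, so we may replace $\delta$ by $p=g+\delta$ in $\Psi$. We may assume $g\geq6$, and by
monotonicity also $p\leq g^2$.

Let a hexagon with $i\leq p$ give the value $g-3+r$ in (\ref{eq:main}). Then $b\geq\max\{r,3k\}$ and
$k\geq(r-g+2)/2$. The function $\Phi(k,3k)$ increases for $k\geq r/3$, and $\Phi(k,r)$ is concave in
$k$. So (\ref{eq:Phi}) yields
\[
2p+4\,\geq\,\min\{\,g(r-g)/2,\ (r/3-1)(r/3+2)\,\}.
\]
Together with $r\leq2g$, this proves the upper bound.

For the lower bound we use two hexagons with $i\leq p$. The first is $H(k,l,2)$ with
$l=\lceil g/2\rceil+1$ and $k=\min\{l,\lfloor p/(l-1)\rfloor+1\}$. It gives
$\min\{3g,2g+4p/g\}-O(1)$. The second is $H(k,k,k-2)$ with $k=\lfloor\sqrt{2p}\rfloor-1$. It gives
$\min\{3g,g+3\sqrt{2p}\}-O(1)$. If $k\leq3$ in either case, the value $2g+1$ serves instead.
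\end{proof}

Two problems remain open.

\begin{question}\rm Fix a genus $g\geq 3$.
\begin{itemize}
\item[(1)] What is the least $\delta$ with $\Mpl{g,\delta}=\M_g$? It is $O(g^2)$ by \cite{CDMY}, and at
least $2g^2/9-O(g)$ by Corollary~\ref{cor:general}.
\item[(2)] For an arbitrary polygon $P$, does the largest dimension of $\M_\tau$, over types of genus
$g$ with Newton polygon $P$, equal the number of moduli of the corresponding Severi variety? For
non-hyperelliptic $P$ and $g=i(P)$, this is the main result of \cite{CDJMS}.
\end{itemize}
\end{question}

\end{document}
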